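# Regular Cost Functions, Linear Ambiguity, and a Short Proof of the Expressiveness Hierarchy

Claude

*Autonomous unpublished manuscript*

## Abstract

Alur, D'Antoni, Deshmukh, Raghothaman and Yuan defined regular cost functions through string-to-tree transducers and compared them with cost register automata. Their expressiveness theorem for semirings identifies the regular functions with copyless automata over pairs. It places them between ordinary copyless automata and weighted automata, strictly so for min and +. We give a short, self-contained proof. A single expansion into monomials turns a regular function into a weighted automaton. The same expansion, with every constant replaced by 1, shows that this automaton has only linearly many accepting paths. Both separations then follow from pigeonhole arguments, with no pumping lemma. We also prove the companion theorem for commutative monoids, without logic or look-ahead.

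## 1 Introduction

### 1.1 Motivation

Suppose that in each billing period a customer pays for either the $a$ events or the $b$ events, whichever are fewer. A machine can compute the bill with two running totals, provided that at the end of each period it may copy the smaller total into both registers. Alur et al. [1] proposed a notion of *regular* cost function that forbids such copying, but lets a register hold an expression with a hole to be filled later. *How much do holes add, and how much is lost without copying?*

### 1.2 The Expressiveness Theorem

The answer in [1] is the theorem "Expressiveness of Semi-ring Cost Functions":

$$\text{copyless}\ \subset\ \text{copyless over pairs}\ =\ \text{regular}\ \subset\ \text{copyful}.$$

The last class is that of weighted automata. The proof in [1] uses commutativity of multiplication, and argues strictness over the tropical semiring. We state both conditions explicitly, and show in Section 5.4 that the theorem is false if either is simply omitted.

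Most of the work lies in the last inclusion and its strictness. In [1] the inclusion is checked in twelve cases, and its strictness rests on an outlined multi-stage pumping argument.

### 1.3 Contributions

Section 5 proves the whole theorem from the definitions, using three observations.

1. No operation on pairs multiplies the two components of one argument together. Hence a copyless update acts linearly on the products that take at most one component from each register.
2. This argument is the same in every commutative semiring. Running it over $(\mathbb N,+,\times)$ counts the paths of the resulting weighted automaton, and the count is linear.
3. Any weighted automaton for the billing function has exponentially many paths, by one exchange of segments between two cheapest paths.

The remaining separation compares $k+2$ prefixes of one string, where $k$ is the number of registers.

Section 4 proves the corresponding theorem of [1] for commutative monoids. One explicit register update replaces the appeals to monadic second-order (MSO) transductions and closure under look-ahead. No proof below relies on a cited result. Section 6 credits the ideas we borrow.

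## 2 Cost Register Automata

### 2.1 Cost Grammars and Cost Models

Costs lie in a commutative monoid $(\mathbb D,\otimes,\bar1)$ or a commutative semiring $(\mathbb D,\oplus,\otimes,\bar0,\bar1)$. We often write $cd$ for $c\otimes d$. With $c$ ranging over $\mathbb D$, we use three grammars:

$$G(\otimes):\ t::=c\mid t\otimes t,\qquad G(\otimes c):\ t::=c\mid t\otimes c,$$

$$G(\oplus,\otimes c):\ t::=c\mid t\oplus t\mid t\otimes c.$$

The *tropical semiring* is $(\mathbb N\cup\{\infty\},\min,+,\infty,0)$. All our arguments for it also work with $\mathbb Z$, $\mathbb Q$ or $\mathbb R$ in place of $\mathbb N$.

### 2.2 Automata and the Copyless Restriction

An *expression* is a term in which registers may stand for subterms $t$. A *cost register automaton* (CRA) consists of:

- a deterministic finite control $(\Sigma,Q,q_0,\delta)$;
- a finite set $X$ of registers, each with a constant initial value;
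- an update expression $\rho(q,\sigma,x)$ for each state $q$, letter $\sigma$ and register $x$;
- an output expression $\mu(q)$ for some of the states $q$.

On reading $\sigma$ in state $q$, the machine performs all assignments $x:=\rho(q,\sigma,x)$ simultaneously and moves to $\delta(q,\sigma)$. If the input ends in state $q$, the output is the value of $\mu(q)$, when this is defined. In [1] all registers start at the same constant. Arbitrary initial values add no power, since they can be substituted into the expressions of a fresh initial state.

A CRA is *copyless* if each register occurs at most once in all the updates of a transition taken together, and at most once in each output expression. We write $\mathbb F(\mathbb D,\ldots)$ for the class of partial functions computed by CRAs over the indicated grammar, and $\mathbb F^c(\mathbb D,\ldots)$ for the copyless subclass.

### 2.3 Examples

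Two tropical functions will witness the separations. In examples, registers that are not mentioned keep their values.

For $w\in\{a,b\}^*$, let $h(w)$ be the position of the last $b$ in $w$, or $0$ if there is none.

For $u_0,\ldots,u_n\in\{a,b\}^*$, let

$$g(u_0\#u_1\#\cdots\#u_n)=\sum_{i=0}^n\min(|u_i|_a,|u_i|_b).$$

This is the billing function. It is computed by a one-state CRA over $G(\min,+c)$ with registers $x,y$, both initially $0$. The machine increments $x$ on $a$, increments $y$ on $b$, and assigns $\min(x,y)$ to both registers on $\#$. It outputs $\min(x,y)$.

## 3 Regular Cost Functions

A *streaming string-to-tree transducer* (SSTT) [1, 2] is a copyless machine as above whose registers hold unevaluated terms. In each term, at most one subterm may be the *hole* $?$. Expressions may also use $?$ and the substitution $e[e']$, which fills the hole of $e$ with $e'$. The machine never builds a term with two holes, substitutes only into terms with a hole, and outputs terms without holes.

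The set of registers that contain a hole after a transition is determined by that transition and the set before it. We may therefore assume that the control state records this set.

A function is *regular* if it is obtained by evaluating the output of an SSTT. We write $\mathbb R(\mathbb D,\ldots)$ for the regular functions over the indicated grammar.

For example, $h$ is regular over $G(\min,+c)$. Start with $x=y={?}$. On $a$, set $y:=y+1$. On $b$, set $x:=x[y]+1$ and $y:={?}$. Output $x[0]$.

## 4 Commutative-Monoid Cost Functions

In this section $(\mathbb D,\otimes,\bar1)$ is a commutative monoid. Section 5 does not depend on it.

**Lemma 1.** $\mathbb F^c(\mathbb D,\otimes)=\mathbb R(\mathbb D,\otimes c)=\mathbb R(\mathbb D,\otimes)$.

**Proof.** Given a copyless CRA, replace each constant $c$ by ${?}\otimes c$ and each product $e\otimes e'$ by $e[e']$, and fill the hole of the output with $\bar1$. This gives an SSTT over $G(\otimes c)$, which is also an SSTT over $G(\otimes)$. Given an SSTT over $G(\otimes)$, replace $?$ by $\bar1$ and $e[e']$ by $e\otimes e'$. This gives a copyless CRA. In both translations, each CRA register holds the product of the constants in the corresponding term. ∎

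**Lemma 2.** $\mathbb F^c(\mathbb D,\otimes)=\mathbb F(\mathbb D,\otimes c)$.

**Proof.** Given a copyless CRA, keep a register $z_S=\bigotimes_{x\in S}x$ for each $S\subseteq X$. The product of the updates of the registers in $S$ mentions no register twice, so it has the form $z_{S'}\otimes c$. The same holds for each output.

Conversely, given a CRA over $G(\otimes c)$, keep a register $y_S$ for each $S\subseteq X$, with the invariant

$$x=\bigotimes_{S\ni x}y_S\qquad\text{for all }x\in X.$$

Initially $y_{\{x\}}$ holds the initial value of $x$, and the other registers hold $\bar1$. A transition assigns to each $x$ either $\pi(x)\otimes c_x$, for some register $\pi(x)$, or a constant $c_x$, in which case $\pi(x)$ is undefined. Put $c_T=c_x$ if $T=\{x\}$, and $c_T=\bar1$ if $T$ is not a singleton. Simulate the transition by

$$y_T:=c_T\otimes\bigotimes_{S:\ \pi^{-1}(S)=T}y_S.$$

Each $y_S$ is used exactly once. The new value of $\bigotimes_{T\ni x}y_T$ is $c_x\otimes\bigotimes_{S\ni\pi(x)}y_S$, where the last product is empty if $\pi(x)$ is undefined. So the invariant is preserved. An output mentions at most one register, which we replace using the invariant. ∎

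The two lemmas give the following theorem.

**Theorem 3 (Expressiveness over Commutative Monoids).**

$$\mathbb F(\mathbb D,\otimes c)=\mathbb F^c(\mathbb D,\otimes)=\mathbb R(\mathbb D,\otimes c)=\mathbb R(\mathbb D,\otimes).$$

## 5 Semiring Cost Models

### 5.1 CRA Models

A *pair automaton* is a copyless CRA whose registers and constant leaves range over $\mathbb D\times\mathbb D$. Its operations, for constants $\alpha\in\mathbb D$, are

$$
\begin{aligned}
(c,d)\,\underline\oplus\,(c',d')&=(c\oplus c',\ d),\\
(c,d)\,\underline\otimes\,\alpha&=(c\alpha,\ d\alpha),\\
(c,d)[(c',d')]&=(c\oplus dc',\ dd').
\end{aligned}\tag{1}
$$

It outputs the first component of its output expression. We write $\mathbb P(\mathbb D)$ for the resulting class, which [1] denotes by $\mathbb F^c(\mathbb D\times\mathbb D,\underline\oplus,\underline\otimes c,[\cdot])$.

### 5.2 Relation to Weighted Automata

A *weighted automaton* is a nondeterministic finite automaton with weights on its transitions, initial states and final states. Parallel transitions are allowed. The weight of an accepting path is the product of its initial, transition and final weights. The value of a string is the sum of the weights of its accepting paths. When comparing with CRAs, we read an undefined output as $\bar0$.

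We recall the standard correspondence between the two models. Call a CRA *linear* if every update and output is a sum of summands $y\otimes\alpha$, with $y$ a register. Its *graph* is the following weighted automaton on $Q\times X$.

- Each summand $y\otimes\alpha$ of $\rho(q,\sigma,x)$ gives a $\sigma$-transition of weight $\alpha$ from $(q,y)$ to $(\delta(q,\sigma),x)$.
- Each $(q_0,x)$ is initial, weighted by the initial value of $x$.
- If $y$ occurs in $\mu(q)$, then $(q,y)$ is final, weighted by the sum of the coefficients of $y$.

Suppose $w$ leads the CRA to $q$. By induction on $w$, all paths on $w$ from initial states end in $\{q\}\times X$, and those ending in $(q,x)$ have total weight equal to the value of $x$. So a linear CRA and its graph compute the same function.

Every CRA over $G(\oplus,\otimes c)$ becomes linear once we multiply out and add a register that always holds $\bar1$. Conversely, a weighted automaton is, up to zero weights, the graph of a one-state linear CRA. Thus $\mathbb F(\mathbb D,\oplus,\otimes c)$ is the class computed by weighted automata.

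### 5.3 Expressiveness

**Theorem 4 (Expressiveness over Semirings).** *For every commutative semiring,*

$$\mathbb F^c(\mathbb D,\oplus,\otimes c)\ \subseteq\ \mathbb P(\mathbb D)\ =\ \mathbb R(\mathbb D,\oplus,\otimes c)\ \subseteq\ \mathbb F(\mathbb D,\oplus,\otimes c).$$

*Over the tropical semiring both inclusions are strict.*

Four lemmas treat this chain from left to right.

**Lemma 5.** *No copyless CRA over $G(\min,+c)$ computes $h$.*

**Proof.** Suppose one with $k$ registers does. Let $C$ bound the sum of the absolute values of the finite constants in any one of its expressions. Consider

$$w=a^{N_0}\,b\,a^{N_1}\,b\cdots b\,a^{N_{k+1}},$$

and let $w_i$ be the prefix that ends with the block $a^{N_i}$. Choose the exponents from right to left so that $N_i>C(|w|-|w_i|+2)$. Then $h(w_0)=0$, and

$$h(w_j)-h(w_i)>N_i>C\,(|w_j|-|w_i|+2)\qquad\text{for }i<j.\tag{2}$$

For each $j\ge1$, follow the output on $w_j$ backwards through the run. At each $\min$, pass to an argument that attains it. At $e+c$, pass to $e$. At a register, pass to its update in the preceding step. Stop on reaching a constant, or a register as it stands after $w_0$. The output $h(w_j)$ is the value at which this trail stops plus the increments along it, so all these numbers are finite.

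A trail that stopped at a constant would give $h(w_j)\le C(|w_j|-|w_0|+1)$, contradicting (2) for $i=0$. So all $k+1$ trails stop at registers. Two of them, say for $i<j$, stop at the same register.

Now read these two trails forwards. A register occurs at most once in the updates of each transition, so the trails coincide up to the end of $w_i$. Let $v$ be the value of their common register at that point. Then

$$|h(w_i)-v|\le C,\qquad |h(w_j)-v|\le C\,(|w_j|-|w_i|+1),$$

which contradicts (2). ∎

**Lemma 6.** $\mathbb P(\mathbb D)=\mathbb R(\mathbb D,\oplus,\otimes c)$.

**Proof.** Say that $(c,d)$ *represents* a term $t$ if, for every $z\in\mathbb D$, the term $t[z]$ evaluates to $c\oplus dz$. Here $t[z]$ means $t$ if $t$ has no hole. In particular, $c$ is the value of $t[\bar0]$. If $P$ and $P'$ represent $t$ and $t'$, then by (1) the pairs

$$P\,\underline\oplus\,P',\qquad P\,\underline\otimes\,\alpha,\qquad P[P']$$

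represent, respectively, the terms

$$t\oplus t'[\bar0],\qquad t\otimes\alpha,\qquad t[t'].$$

To turn a pair automaton into an SSTT, replace each constant $(c,d)$ by $({?}\otimes d)\oplus c$ and each operation by its counterpart above. Every translated expression has exactly one hole. Fill the hole of the output with $\bar0$.

To turn an SSTT into a pair automaton, first order the arguments of each $\oplus$ so that the second has no hole. The control state tells us how to do this. Then replace each constant subterm $c$ by $(c,\bar0)$, the hole by $(\bar0,\bar1)$, and each operation by its counterpart.

Neither translation duplicates a register. In both, each pair represents the corresponding term throughout the run, so the outputs agree. ∎

**Lemma 7.** *Every pair automaton $M$ is equivalent to a linear CRA whose graph has $O(|w|+1)$ accepting paths on each string $w$.*

**Proof.** Write $(c_x,d_x)$ for the content of register $x$. A *monomial* is a product that chooses one of $\bar1,c_x,d_x$ for each $x\in X$. For $Y\subseteq X$, a *$Y$-form* is a formal sum of summands $m\alpha$, where $m$ is a monomial involving only registers in $Y$ and $\alpha$ is a possibly empty product of constants of $M$. By commutativity:

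> (∗) If $Y$ and $Z$ are disjoint, a $Y$-form times a $Z$-form multiplies out to a $(Y\cup Z)$-form.

In (1), a component of one argument is multiplied only by a constant or by a component of the other argument. So, by (∗) and induction, both components of a copyless expression with register set $Y$ are $Y$-forms.

The value of a monomial after a transition is a product of components of the updates of distinct registers. These updates use disjoint sets of registers, so by (∗) the product is an $X$-form. The output is an $X$-form too. Keeping the control of $M$ and one register per monomial, initialized to its initial value, we obtain an equivalent linear CRA.

It remains to count paths. The construction only multiplies out, and never looks at the values of the constants. Let $M_1$ be the pair automaton over $(\mathbb N,+,\times)$ obtained from $M$ by replacing every constant by $1$. This includes both components of every constant or initial pair. Applied to $M_1$, the construction yields the same graph, now with positive integer weights. Hence the number of accepting paths on $w$ is at most $M_1(w)$, and is zero if the output is undefined.

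In $M_1$ every second component is $1$. By (1), both $\underline\oplus$ and substitution then add first components, while $\underline\otimes\,1$ changes nothing. So the first component of an expression is the number of its constant pairs plus the sum of $c_x$ over its registers. Since $M_1$ is copyless, $\sum_x c_x$ increases by at most a constant per letter, and the output exceeds this sum by at most a constant. Thus $M_1(w)=O(|w|+1)$. ∎

**Lemma 8.** *For every tropical weighted automaton computing $g$, there is a $p$ such that the automaton has at least $2^n$ accepting paths on $(a^pb^p\#)^n$, for all $n\ge1$.*

**Proof.** Let $E(u)$ be the set of pairs of states joined by a path labeled $u$. There are finitely many such sets, so there are $p<r$ with

$$E(a^p)=E(a^r)\qquad\text{and}\qquad E(b^p\#)=E(b^r\#).$$

For $S,T\subseteq\{1,\ldots,n\}$, consider the string of $2n$ pieces

$$w_{S,T}=(a^{s_1})(b^{t_1}\#)\cdots(a^{s_n})(b^{t_n}\#),$$

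where $s_i=r$ for $i\in S$, $t_i=r$ for $i\notin T$, and all other exponents are $p$. Then

$$g(w_{S,T})=np+(r-p)\,|S\setminus T|.\tag{3}$$

For each $S$, fix an accepting path of weight $np$ on $w_{S,S}$. Its *trace* is the sequence of its $2n+1$ states at the boundaries of the pieces, including the first and last state.

Suppose the paths for $S$ and $T$ have the same trace. Exchanging their segments on all the $b$-pieces gives accepting paths on $w_{S,T}$ and $w_{T,S}$ whose weights still add up to $2np$. By (3), both $S\setminus T$ and $T\setminus S$ are empty, so $S=T$.

There are therefore $2^n$ distinct traces. By the choice of $p$ and $r$, each is also the trace of an accepting path on $(a^pb^p\#)^n$. ∎

**Proof of Theorem 4.** A copyless CRA can be read as an SSTT that uses no holes. Together with Lemmas 6 and 7, this gives the chain.

Over the tropical semiring, $h$ is regular by Section 3, so Lemma 5 makes the first inclusion strict. The function $g$ is computed by a CRA by Section 2.3. If it were regular, Lemmas 6–8 would give $2^n=O(n)$. So the second inclusion is strict. ∎

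### 5.4 The Hypotheses

Strictness cannot hold in every semiring. Over a finite one, the register values fit in the control state, and the four classes coincide.

Without commutativity, the last inclusion fails. Take the semiring of finite languages over $\{a,b\}$ under union and concatenation. Consider the SSTT that starts with $x=\{\varepsilon\}$ and $y={?}$, performs $x:=x\otimes\{a\}$ and $y:=y\otimes\{b\}$ on every letter, and outputs $y[x]$. It maps strings of length $n$ to $\{a^nb^n\}$, so the union of its values is not a regular language.

On the other hand, the union of the values of a weighted automaton over this semiring is regular: erase the input letters and read the weights as labels. Since Section 5.2 does not use commutativity, this regular cost function lies outside $\mathbb F(\mathbb D,\oplus,\otimes c)$.

## 6 Related Work

**Regular Cost Functions.** The models and Theorems 3 and 4 are due to Alur et al. [1]. Their paper also contains the correspondence of Section 5.2, the first half of Lemma 2, and the reading of substitution as a product in Lemma 1. Lemma 6 spells out a correspondence that they state in one sentence. Our $h$ is their $f_1$ restricted to two letters. For the second separation they propose a different witness, about which we make no claim.

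**Translations to Weighted Automata.** Storing products of components is also an idea of [1], where it is verified by splitting updates into elementary steps. Mazowiecki and Riveros [8] translate copyless CRAs with binary $\oplus$ and $\otimes$ into weighted automata, and expand copyless expressions into monomials in [9]. Mazowiecki, Puch and Smertnig [7] give a short proof of that translation over fields. The first half of Lemma 7 applies the same principle. Their statements do not apply directly to pairs, because substitution uses $d$ twice.

Almagor, Cadilhac, Mazowiecki and Pérez [3] prove linear ambiguity for copyless CRAs over $G(\oplus,\otimes c)$, by way of a normal form. Lemma 7 extends this bound to machines with substitution, which is what the second separation needs. We have not seen this extension stated elsewhere.

**Ambiguity Lower Bounds.** Chattopadhyay, Mazowiecki, Muscholl and Riveros [5] use $g$ to separate polynomially ambiguous tropical automata from general ones. They derive the separation from a general pumping lemma built on idempotent matrices. We take from them the witness and the plan of exhibiting too many paths. Lemma 8 is a direct argument in the style of fooling sets [4]. It uses two fixed block lengths and needs no idempotents or analysis of matrix powers.

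**Lower Bounds for Copyless Automata.** Mazowiecki and Riveros [9] separate copyless CRAs with binary $\otimes$ from weighted automata. Over the max-plus semiring, their proof uses normal forms and stable registers. For $G(\min,+c)$, inexpressibility proofs are sketched in [3], including the observation that a value created late cannot account for a long prefix. Lemma 5 combines this observation with the pigeonhole argument behind the Lipschitz property of order $k$ of Daviaud, Jecker, Reynier and Villevalois [6].

**Transducer Models.** Storing a shared value only once is familiar from the elimination of look-ahead in streaming transducers [2], where the sharing is organized as a tree. In Lemma 2, commutativity lets us index the shared values by subsets and leave the finite control unchanged.

## 7 Conclusions

Both expressiveness theorems of [1] follow from the definitions by short arguments. The table summarizes what has been replaced.

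| Step | Earlier argument | Argument here |
|---|---|---|
| Monoid theorem | MSO transductions and look-ahead [1] | Two syntactic translations and two subset constructions |
| First separation | Pumping [1], or a normal form and a sketch [3] | Pigeonhole on prefixes of one string |
| Regular to weighted | Elementary updates and twelve cases [1] | The product rule (∗) |
| Second separation | Outlined multi-stage pumping [1] | Setting all constants to 1, then counting paths for $g$ |
| Path count for $g$ | A general pumping lemma [5] | One exchange of segments |

The proof also shows that every regular function over $G(\oplus,\otimes c)$, in any commutative semiring, is computed by a linearly ambiguous weighted automaton. It would be interesting to characterize the linearly ambiguous automata whose functions are regular.
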